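\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the theorem of Sas on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
The purpose of this note is to give a short proof of a theorem of Basit, Hoehner, L\'angi and Ledford (arXiv:2406.10614): among centrally symmetric spherically convex disks of a given area, a cap minimizes the area of the largest inscribed $N$-gon. The proof averages over one explicit family of inscribed polygons and uses no symmetrization. We also reprove their theorem on the convexity of the Steiner symmetral. Finally, we replace their proof of the isoperimetric inequality for floating area by a direct argument, which establishes the conjecture of Besau and Werner (Adv. Math. 301: 867--901, 2016) in every dimension, without symmetry or smoothness, and with the equality case.
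\end{abstract}

\maketitle

\section{Introduction}

Ellipses are the convex disks in $\R^2$ that are hardest to approximate in area by inscribed $N$-gons. This was shown by Blaschke \cite{Blaschke} for triangles, and there are two classical proofs for general $N$. In 1939, Sas \cite{Sas} parametrized the boundary of the disk so that one coordinate is a multiple of $\cos t$, and computed the mean area of the polygons whose vertices have equally spaced parameters. In 1951, Macbeath \cite{Macbeath} obtained the inequality in all dimensions by Steiner symmetrization.

On the sphere $\Sph^2$, a Steiner symmetrization along distance curves was introduced in 2008 by Leichtweiss \cite{Leichtweiss}, who gave a condition under which it preserves the convexity of smooth disks. Basit, Hoehner, L\'angi and Ledford \cite{BHLL} developed this symmetrization and followed Macbeath's route to a spherical theorem of Sas for centrally symmetric convex disks \cite[Theorem 3.4]{BHLL}. We regard this as the main theorem of their paper. Its proof, the only one we know of, uses the convexity of the symmetral, the convergence of iterated symmetrals to a cap, a lemma on the position of a largest polygon, a comparison of polygons in four cases, and the spherical variant of Dowker's theorem. Combining the result with an asymptotic formula for best approximation, they verified a conjecture of Besau and Werner \cite{BW} on floating area for centrally symmetric disks of class $C^2_+$. In dimensions $n\geq3$, Besau and Werner \cite{BW2} proved the conjecture under restrictions on the size of the body.

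In this note we take the route of Sas, and need none of the tools just listed. The obstacle is that the area of a spherical polygon is not linear in the longitudes of its vertices, so the mean area is no longer determined by the area of the disk. We get around this in two steps. First, we choose the equator so that the disk and the cap of equal area have the same range of latitudes. Second, we estimate the area from below by its linearization at the cap, and the linear term is exactly the one in the Euclidean computation of Sas. Besides his averaging, we borrow two ideas: comparing sides in pairs, as in \cite{Macbeath, BHLL}, and the angular monotonicity property of \cite{BHLL}.

The note is organized as follows. Section~\ref{sec:Sas} contains the complete proof of the main theorem. Section~\ref{sec:related}, which is not needed for it, treats two other principal results of \cite{BHLL}. In Subsection~\ref{subsec:convexity} we show that the same elementary inequality yields the convexity of the Steiner symmetral. In Subsection~\ref{subsec:floating} we prove the conjecture of Besau and Werner in full; to our knowledge, the general case is new.

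\section{The theorem of Sas on the sphere}\label{sec:Sas}

\subsection{Preliminaries}

Let $S\subset\Sph^2$ be the open hemisphere with center $c=(1,0,0)$. A \emph{convex disk} is a compact, spherically convex subset of $S$ with nonempty interior. The cap with center $c$ and radius $r$ is denoted by $B_c(r)$. We write $(\varphi,\theta)$ for the point
\[
(\cos\theta\cos\varphi,\ \cos\theta\sin\varphi,\ \sin\theta)\in S,\qquad |\varphi|,|\theta|<\frac{\pi}{2},
\]
of \emph{longitude} $\varphi$ and \emph{latitude} $\theta$, and we orient $S$ as the $(\varphi,\theta)$-plane. The points of latitude $\theta$ form the \emph{distance curve} $C_\theta$. We set $L=C_0$ and $H=\{\varphi=0\}$. Rotations about the \emph{poles} $(0,0,\pm1)$ add a constant to $\varphi$. A set is \emph{$c$-symmetric} if it is invariant under $(\varphi,\theta)\mapsto(-\varphi,-\theta)$.

The latitudes of the points of a convex disk $K$ form an interval $I$. For $\theta\in I$, let $p^+(\theta)$ and $p^-(\theta)$ be the points of $K\cap C_\theta$ with the largest and the smallest longitude, and let $w(\theta)\geq 0$ be the difference of these longitudes. Since $K$ is compact, the two longitudes are upper and lower semicontinuous in $\theta$, respectively. By Fubini's theorem,
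\begin{equation}\label{eq:fubini}
\area(K)\leq\int_I w(\theta)\cos\theta\,d\theta,
\end{equation}
with equality if all the sets $K\cap C_\theta$ are connected.

\begin{remark}\label{rem:order}
The points $p^+(\theta)$ with $\theta$ decreasing, followed by the points $p^-(\theta)$ with $\theta$ increasing, lie on $\bd(K)$ in clockwise order. Indeed, the distance curves join them to $\bd(S)$ by pairwise disjoint open arcs in the annulus $S\setminus K$, and these arcs reach $\bd(S)$ in clockwise order.
\end{remark}

\subsection{Area of a spherical polygon}

Let $p,q\in S$ have latitudes $\alpha,\beta$, and let $x\in(-\pi,\pi)$ be the longitude of $q$ minus that of $p$. Denote by $E_{\alpha,\beta}(x)$ the integral of $\sin\theta\,d\varphi$ along the segment from $p$ to $q$. By Green's theorem, the area of a convex polygon is the sum of these quantities over its sides, traversed clockwise.

For $x>0$, consider the triangle with vertices $p$, $q$ and $(0,0,1)$, and let $\xi,\eta$ be its angles at $p,q$. Its area is $\int(1-\sin\theta)\,d\varphi=x-E_{\alpha,\beta}(x)$, and by Girard's theorem it is also $x+\xi+\eta-\pi$. Hence $E_{\alpha,\beta}(x)=\pi-\xi-\eta$. Napier's analogy for this triangle states that
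\[
\cot\frac{\xi+\eta}{2}=m\tan\frac x2,\qquad\text{where }\ m=\frac{\sin\frac{\alpha+\beta}{2}}{\cos\frac{\alpha-\beta}{2}}.
\]
Since $E_{\alpha,\beta}$ is odd, for all $x\in(-\pi,\pi)$ we obtain
\begin{equation}\label{eq:E}
E_{\alpha,\beta}(x)=E_{\beta,\alpha}(x)=2\arctan\left(m\tan\frac x2\right).
\end{equation}
The derivative of this function is $m/(\cos^2\frac x2+m^2\sin^2\frac x2)$. Multiplying the numerator and the denominator by $2\cos^2\frac{\alpha-\beta}{2}$ gives
\begin{equation}\label{eq:derivative}
E_{\alpha,\beta}'(x)=\frac{\sin\alpha+\sin\beta}{1+\sin\alpha\sin\beta+\cos\alpha\cos\beta\cos x}
=\frac{\sin\alpha+\sin\beta}{1+\cos\ell},
\end{equation}
where $\ell$ is the spherical distance between $p$ and $q$.

The first inequality below is an analytic form of the comparison made with Lexell circles in \cite{BHLL}.

\begin{lemma}\label{lem:E}
Let $E=E_{\alpha,\beta}$ and $a,b,x\in(-\pi,\pi)$. If the numbers $\sin\alpha+\sin\beta$, $a+b$ and $x$ are all nonnegative or all nonpositive, then
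\[
E(a)+E(b)\geq 2E\left(\frac{a+b}{2}\right)\geq 2E(x)+E'(x)(a+b-2x).
\]
\end{lemma}

\begin{proof}
Changing the signs of $\alpha,\beta,a,b,x$ simultaneously does not affect the statement, so we may assume that the three numbers are nonnegative. By \eqref{eq:derivative}, $E'(u)$ is then a nondecreasing function of $|u|$. Put $s=\frac{a+b}{2}\geq0$. Since $|s+u|\geq|s-u|$ for $u\geq0$,
\[
E(a)+E(b)-2E(s)=\int_0^{|a-b|/2}\bigl(E'(s+u)-E'(s-u)\bigr)\,du\geq0.
\]
The second inequality holds because $E$ is convex on $[0,\pi)$.
\end{proof}

\subsection{Polygons inscribed in a $c$-symmetric convex disk}

Let $A_N(K)$ be the supremum of the areas of the convex polygons in $K$ with at most $N$ vertices. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.4]{BHLL}}]\label{thm:Sas}
Let $K$ be a $c$-symmetric convex disk, and define $r$ by $\area(B_c(r))=\area(K)$. Then for every $N\geq3$,
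\[
A_N(K)\geq A_N(B_c(r))=2N\arctan\left(\frac{\cot\frac{\pi}{N}}{\cos r}\right)-(N-2)\pi.
\]
\end{theorem}

Symmetry enters only through the next lemma, whose second part is the angular monotonicity property (cf. \cite[Remark 2.13]{BHLL}).

\begin{lemma}\label{lem:position}
After a suitable rotation of $K$ about $c$, we have $I=[-r,r]$. Furthermore, $w(\theta)$ is a nonincreasing function of $|\theta|$.
\end{lemma}

\begin{proof}
By symmetry, $I=[-h,h]$ for some $h$, and $w$ is even. Let $\rho_1$ and $\rho_2$ be the smallest and the largest distance from $c$ to a point of $\bd(K)$. Since $B_c(\rho_1)\subseteq K\subseteq B_c(\rho_2)$, we have $\rho_1\leq r\leq\rho_2$. If a farthest boundary point is rotated to $(0,\rho_2)$, then $h=\rho_2$. If a nearest one is rotated to $(0,\rho_1)$, then a great circle supporting $K$ there also supports $B_c(\rho_1)$, so it is perpendicular to $H$, and $h=\rho_1$. By continuity, $h=r$ in some position.

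Now let $|\theta'|\leq|\theta|\leq r$. The rotation about the poles by $w(\theta)=w(-\theta)$ maps both $p^-(\theta)$ and $p^-(-\theta)$ into $K$. Thus it maps the segment joining them into $K$. This segment lies in $K$ and meets $C_{\theta'}$, so $w(\theta')\geq w(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sas}]
Position $K$ as in Lemma~\ref{lem:position}, put $\delta=\frac{\pi}{N}$, and define $\theta(t)\in[-r,r]$ by
\[
\sin\theta(t)=\sin r\cos t.
\]
Let $p(t)=p^+(\theta(t))$ if $\sin t\geq0$, and $p(t)=p^-(\theta(t))$ otherwise. Let $f(t)$ be the longitude of $p(t)$, and set
\[
\Delta(t)=f(t+\delta)-f(t-\delta),\qquad E_t=E_{\theta(t-\delta),\,\theta(t+\delta)}.
\]
Note that $E_{-t}=E_t$. By Remark~\ref{rem:order}, the points $p(t+2j\delta)$, $j=1,\ldots,N$, lie on $\bd(K)$ in clockwise order. Hence the area of their convex hull is the sum of $E_s(\Delta(s))$ over $s=t+(2j-1)\delta$, $j=1,\ldots,N$. Its mean over $t$ is
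\[
M=\frac{N}{2\pi}\int_{-\pi}^{\pi}E_t(\Delta(t))\,dt,
\]
and $A_N(K)\geq M$.

Apply the same construction to $B_c(r)$, and mark the resulting objects by the subscript $0$. The functions $\theta(t)$ and $E_t$ are unchanged, and
\[
p_0(t)=(\cos r,\ \sin r\sin t,\ \sin r\cos t),\qquad \tan f_0(t)=\tan r\sin t.
\]
All the polygons are now regular $N$-gons inscribed in $B_c(r)$. Their area is $M_0$, and their side length $\ell$ does not depend on $t$. Since
\[
\sin\theta(t-\delta)+\sin\theta(t+\delta)=2\sin r\cos\delta\cos t,
\]
formula \eqref{eq:derivative} yields the key identity
\[
E_t'(\Delta_0(t))=\mu\cos t,\qquad\text{where }\ \mu=\frac{2\sin r\cos\delta}{1+\cos\ell}>0.
\]

We show that $M\geq M_0$. By Lemma~\ref{lem:position}, the function
\[
g(t)=f(t)-f(-t)=\sgn(\sin t)\,w(\theta(t))
\]
is a nondecreasing function of $\sin t$. The same is true of $f_0(t)$. As $\sin(t+\delta)-\sin(t-\delta)=2\sin\delta\cos t$, the numbers
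\[
\Delta(t)+\Delta(-t)=g(t+\delta)-g(t-\delta)\qquad\text{and}\qquad\Delta_0(t)
\]
are nonnegative if $\cos t\geq0$, and nonpositive if $\cos t\leq0$. Thus Lemma~\ref{lem:E} applies for every $t$, and gives
\begin{multline*}
E_t(\Delta(t))+E_{-t}(\Delta(-t))\\
\geq 2E_t(\Delta_0(t))+\mu\bigl(\Delta(t)+\Delta(-t)-2\Delta_0(t)\bigr)\cos t.
\end{multline*}
Integrating over $[-\pi,\pi]$, we obtain
\begin{equation}\label{eq:mean}
M-M_0\geq\frac{N\mu}{2\pi}\int_{-\pi}^{\pi}\bigl(\Delta(t)-\Delta_0(t)\bigr)\cos t\,dt.
\end{equation}
By the periodicity of $f$, the substitution $\theta=\theta(t)$ and \eqref{eq:fubini},
\begin{align*}
\int_{-\pi}^{\pi}\Delta(t)\cos t\,dt
&=2\sin\delta\int_{-\pi}^{\pi}f(t)\sin t\,dt\\
&=\frac{2\sin\delta}{\sin r}\int_{-r}^{r}w(\theta)\cos\theta\,d\theta
\geq\frac{2\sin\delta}{\sin r}\area(K).
\end{align*}
For $B_c(r)$ the same computation holds with equality. The two areas are equal, so \eqref{eq:mean} implies that $A_N(K)\geq M\geq M_0$.

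It remains to check the well-known fact that $A_N(B_c(r))=M_0$. By \eqref{eq:E} and its derivation, the isosceles triangle with legs $r$ and apex angle $\gamma$ has area
\[
T(\gamma)=\gamma-2\arctan\left(\cos r\tan\frac{\gamma}{2}\right).
\]
With $T(\pi)=0$, this function is concave on $[0,\pi]$ by \eqref{eq:derivative}. Let $P\subset B_c(r)$ be a convex polygon with at most $N$ vertices. The center of the smallest cap containing $P$ is a point of $P$ other than a vertex, and after moving $P$ we may assume that it is $c$. The radii through the vertices of $P$ then determine isosceles triangles that cover $P$, with apex angles $\gamma_1,\ldots,\gamma_N\in[0,\pi]$ of sum $2\pi$ (we add zeros if necessary). Therefore
\[
\area(P)\leq\sum_{j=1}^N T(\gamma_j)\leq N\,T\left(\frac{2\pi}{N}\right)=M_0.
\]
The identity $\arctan u=\frac{\pi}{2}-\arctan\frac1u$, $u>0$, turns $N\,T(\frac{2\pi}{N})$ into the expression in the theorem.
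\end{proof}

\section{Two related results}\label{sec:related}

\subsection{Convexity of the Steiner symmetral}\label{subsec:convexity}

Let $K$ be a convex disk, not necessarily symmetric, and put $w=0$ outside $I$. Following \cite{BHLL}, we say that $K$ has the \emph{angular monotonicity property} if all the sets $K\cap C_\theta$ are connected, and $w$ is nondecreasing for $\theta\leq0$ and nonincreasing for $\theta\geq0$. In particular, $w(0)>0$. The \emph{Steiner symmetral} of $K$ is
\[
\sigma_{L,H}(K)=\left\{(\varphi,\theta):\ \theta\in I,\ |\varphi|\leq \tfrac12 w(\theta)\right\}.
\]
For smooth disks, the next theorem is due to Leichtweiss \cite{Leichtweiss}.

\begin{theorem}[{\cite[Theorem 2.14]{BHLL}}]
If $K$ has the angular monotonicity property, then $\sigma_{L,H}(K)$ is convex.
\end{theorem}

\begin{proof}
The set $\sigma_{L,H}(K)$ is compact, and it has the same area as $K$ by Fubini's theorem. Let $Q$ be its convex hull. A proper compact subset of the convex disk $Q$ has smaller area than $Q$, so it suffices to prove that $\area(Q)\leq\area(K)$.

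An arc of $C_\theta$ symmetric about $H$ lies in the convex hull of $c$ and its endpoints. Indeed, central projection onto the tangent plane at $c$ maps it to a curve $z=\tan\theta\sqrt{1+y^2}$, $|y|\leq y_1$, and
\[
\frac{|y|}{y_1}\sqrt{1+y_1^2}\leq\sqrt{1+y^2}\leq\sqrt{1+y_1^2}.
\]
Hence $Q$ is the convex hull of the points $q^\pm(\theta)=(\pm\frac12w(\theta),\theta)$, $\theta\in I$. It is therefore enough to show that $\area(P')\leq\area(K)$ whenever $P'$ is the convex hull of finitely many such pairs, including $q^\pm(0)$.

Let $\theta_1>\cdots>\theta_k$ be the latitudes of the vertices of $P'$, together with $0$. The points $q^\pm(\theta_i)$ have the extreme longitudes in $P'\cap C_{\theta_i}$. For $\theta_i=0$ this holds because $P'\subset\{|\varphi|\leq\frac12w(0)\}$. For $\theta_i\neq0$ it holds because, by the previous paragraph, an inner point of a symmetric arc with endpoints in $P'$ is not a vertex of $P'$. By Remark~\ref{rem:order}, the points
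\[
q^+(\theta_1),\ldots,q^+(\theta_k),\ q^-(\theta_k),\ldots,q^-(\theta_1)
\]
run clockwise around $P'$, and the corresponding points $p^\pm(\theta_i)$ run clockwise around a convex polygon $P\subseteq K$.

We compare the contributions of the sides to the two areas. The possibly degenerate sides with both endpoints on $C_{\theta_1}$, or both on $C_{\theta_k}$, contribute equally. With $E=E_{\theta_i,\theta_{i+1}}$, the two sides of $P$ joining $C_{\theta_i}$ and $C_{\theta_{i+1}}$ contribute $E(a)+E(b)$, where $a+b=w(\theta_{i+1})-w(\theta_i)$. Those of $P'$ contribute $2E(\frac{a+b}{2})$. Either $\theta_i>\theta_{i+1}\geq0$ and $a+b\geq0$, or $0\geq\theta_i>\theta_{i+1}$ and $a+b\leq0$. Thus the first inequality of Lemma~\ref{lem:E} gives $\area(P')\leq\area(P)\leq\area(K)$.
\end{proof}

\subsection{The isoperimetric inequality for floating area}\label{subsec:floating}

Let $n\geq2$, and let $K\subset\Sph^n$ be a \emph{convex body}, that is, a compact, spherically convex subset of an open hemisphere with nonempty interior. Its \emph{floating area} $\Omega_s(K)$ is the integral over $\bd(K)$ of the $(n+1)$st root of the generalized Gauss--Kronecker curvature \cite{BW}. If $\omega$ denotes the surface area of $\Sph^{n-1}$, then a cap of radius $r$ has floating area
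\begin{equation}\label{eq:cap}
\omega\sin^{n-1}r\,(\cot r)^{\frac{n-1}{n+1}}=\omega\,(\sin^n r\cos r)^{\frac{n-1}{n+1}}.
\end{equation}
The following statement is \cite[Conjecture 7.5]{BW}. For centrally symmetric disks of class $C^2_+$, the inequality is \cite[Theorem 3.8]{BHLL}.

\begin{theorem}\label{thm:floating}
Let $K\subset\Sph^n$ be a convex body, and let $B$ be a cap of the same volume. Then $\Omega_s(K)\leq\Omega_s(B)$, with equality if and only if $K$ is a cap.
\end{theorem}

We use three known facts.
\begin{enumerate}
\item[(i)] There is an interior point $c$ of $K$ such that $K$ lies in the open hemisphere centered at $c$, and the central projection $K^*$ of $K$ onto the tangent space $T_c\Sph^n=\R^n$ has its centroid at the origin. This is due to Gao, Hug and Schneider \cite[p.~171]{GHS}; see also \cite[Section 2]{BW2}.
\item[(ii)] Let $\kappa(x)$ be the generalized Gauss--Kronecker curvature of $K^*$ at $x$, and let $dx$ denote surface measure. By \cite[(4.11) and Lemma 4.4]{BW},
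\[
\Omega_s(K)=\int_{\bd(K^*)}\kappa^{\frac{1}{n+1}}\,(1+\|x\|^2)^{-\frac{n-1}{2}}\,dx.
\]
\item[(iii)] Let $\nu(x)$ be the outer unit normal at $x$. Every convex body $K^*\subset\R^n$ with centroid at the origin satisfies
\[
\int_{\bd(K^*)}\kappa^{\frac12}\,\langle x,\nu\rangle^{-\frac{n-1}{2}}\,dx\leq\omega.
\]
This consequence of the Blaschke--Santal\'o inequality is the case $p=n$ of Lutwak's $L_p$ affine isoperimetric inequality \cite{Lutwak}, in the integral form given by Hug \cite{Hug}; see also \cite[(1.1)]{BW2}.
\end{enumerate}

The idea of transferring a Euclidean affine inequality to the sphere by means of (i) comes from \cite{GHS}, and it was applied to floating area in \cite{BW2}. The point here is to split off the scale invariant integral in (iii), after which the remaining factor is concave for all radii.

\begin{proof}[Proof of Theorem~\ref{thm:floating}]
The integrand in (ii) equals
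\[
\left(\kappa^{\frac12}\langle x,\nu\rangle^{-\frac{n-1}{2}}\right)^{\frac{2}{n+1}}
\left(\langle x,\nu\rangle(1+\|x\|^2)^{-\frac{n+1}{2}}\right)^{\frac{n-1}{n+1}}.
\]
Write the points of $\bd(K^*)$ as $x=(\tan\rho(u))\,u$, where $u\in\Sph^{n-1}$ and $\rho(u)\in(0,\frac{\pi}{2})$ is the distance from $c$ to $\bd(K)$ in the direction $u$. Then $\langle x,\nu\rangle\,dx=\tan^n\rho(u)\,du$. Hence H\"older's inequality and (iii) yield
\begin{equation}\label{eq:holder}
\Omega_s(K)\leq\omega^{\frac{2}{n+1}}\left(\int_{\Sph^{n-1}}\sin^n\rho(u)\cos\rho(u)\,du\right)^{\frac{n-1}{n+1}}.
\end{equation}

Let $r$ be the radius of $B$, and put $J(\rho)=\int_0^\rho\sin^{n-1}s\,ds$. The equality of the volumes means that $\int_{\Sph^{n-1}}J(\rho(u))\,du=\omega J(r)$. As a function of $J(\rho)$, the quantity $\sin^n\rho\cos\rho$ is strictly concave, since its derivative with respect to $J$ is $n-(n+1)\sin^2\rho$, which strictly decreases on $(0,\frac{\pi}{2})$. By Jensen's inequality, the integral in \eqref{eq:holder} is at most $\omega\sin^n r\cos r$, with equality only if $\rho$ is constant. Together with \eqref{eq:cap}, this proves the theorem.
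\end{proof}

\end{document}
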